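# Gaussian equivalent of the local time and exact risk of non-parametric drift estimation for one-dimensional recurrent diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a recurrent diffusion on the line, the kernel estimator of the drift is known to converge at a rate governed by the deterministic equivalent of the additive functionals. We find the exact asymptotic minimax probability of over- or underestimating the drift at this rate, for every smoothness $\alpha>0$, together with an estimator attaining it. We also prove that, when the drift is unknown on a compact interval, observing the path is asymptotically equivalent in Le Cam's sense to an explicit conditionally Gaussian experiment. This equivalence needs no ergodicity, no regular variation and no smoothness.

**Résumé.** Pour une diffusion récurrente quelconque sur la droite, nous déterminons la probabilité minimax asymptotique exacte de surestimer ou de sous-estimer la dérive en un point. Nous établissons aussi, sans hypothèse de régularité, l'équivalence au sens de Le Cam avec une expérience conditionnellement gaussienne explicite.

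## 1. Introduction

Let $X$ solve

$$dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt,\qquad X_0\sim\nu,\tag{1}$$

where $\sigma>0$ and $b$ are Borel functions such that $\sigma^{-2}$ and $\theta=b\sigma^{-2}$ are locally integrable. Put

$$\Theta(x)=\int_0^x\theta(y)\,dy,\qquad s(x)=\int_0^xe^{-2\Theta(y)}\,dy.$$

We assume that $s(\pm\infty)=\pm\infty$. Then (1) has a unique weak solution, which is recurrent [12, Section 5.5]. It is ergodic if $\int_{\mathbb R}e^{2\Theta}\sigma^{-2}dx<\infty$, and null-recurrent otherwise. Its local time $L_t^x$ is normalized by
$$\int_0^tf(X_r)\,dr=\int f(x)L_t^x\sigma^{-2}(x)\,dx.$$
The path is observed on $[0,t]$, $t\to\infty$, and the drift is to be estimated.

Loukianova and Loukianov [13] treated the ergodic and null-recurrent cases together. They proved that $L_t^x/v_t$ is tight in $(0,\infty)$, locally uniformly in $x$, for a deterministic function $v_t$. For a drift which is $\alpha$-Hölder at $x_0$, $\alpha\le1$, they deduced that the Nadaraya–Watson estimator satisfies

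$$\lim_{K\to\infty}\limsup_{t\to\infty}\mathbf P\big(V_t^{\alpha/(2\alpha+1)}|\hat b_t-b(x_0)|>K\big)=0.\tag{2}$$

Here $V_t$ is either $v_t$ or an integrable additive functional of positive mass, and the bandwidth is $V_t^{-1/(2\alpha+1)}$.

Minimax and adaptive bounds with random rates are due to Delattre, Hoffmann and Kessler [8] and to Spokoiny [18]. Mixed normal limits for smooth coefficients were obtained by Bandi and Phillips [3] and by Aït-Sahalia and Park [1]. The exact minimax constants we know of require ergodicity: see Dalalyan [5] for the integrated risk, and Galtchouk and Pergamenshchikov [11] for the pointwise risk over a "weak" Hölder class.

A finer description of the model is asymptotic equivalence, which transfers every decision problem with bounded loss to a simpler experiment. Delattre and Hoffmann [7] proved equivalence to a mixed Gaussian white noise for Brownian motion with a compactly supported drift. Dalalyan and Reiß [6] treated a class of ergodic diffusions. In both works the global result requires smoothness greater than $1/2$.

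We obtain both kinds of sharp result for the whole recurrent class.

* **The local time (Section 2).** On a compact interval $I$, $e^{-\Theta(x)}\sqrt{L_t^x}$ stays within $O_P(1)$ of a variable $\sqrt{\Lambda_t}$ which is *independent* of the motion inside $I$. Theorem 1 is a non-asymptotic form of this statement, and it contains the uniform tightness of [13].
* **The experiment (Section 3).** Theorem 2 shows that the diffusion experiment is asymptotically equivalent to observing $dY_x=\theta(x)Y_x\,dx+dB_x$, $x\in I$, with an explicit initial value. The parameter ranges over all $\theta\in L^2(I)$ with $\sup_I|\Theta|\le R$. Neither smoothness nor compactness is needed. This experiment differs from those of [6, 7]. It reduces to a signal in white noise on neighbourhoods which may shrink arbitrarily slowly.
* **The estimator (Sections 4 and 5).** For every $\alpha>0$ we replace (2) by a limit law (Theorem 4) and by an exact minimax bound (Theorem 5). Over the class with Hölder constant $\gamma$, the best achievable bound for the probabilities of overestimating and of underestimating $b(x_0)$ by more than $\gamma h^\alpha$, $h\asymp v_t^{-1/(2\alpha+1)}$, is
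$$\mathbb E\,\bar\Phi\Big(\kappa\gamma h^{\alpha+1/2}\sqrt{L_t^{x_0}}\big/\sigma^2(x_0)\Big)+o(1),$$
where $\bar\Phi$ is the standard normal tail. For $\alpha\le1$ we have $\kappa^2=4\alpha^2/((\alpha+1)(2\alpha+1))$, and a Nadaraya–Watson estimator attains the bound.

Several ingredients are classical. The Gaussian behaviour of the square root of local time at an inverse local time is familiar from the Ray–Knight and isomorphism theorems [10, 15]. Weak convergence of the local time in the ergodic case is studied in [19]. The optimal kernel and the two-point argument come from Gaussian regression: see Sacks and Ylvisaker [16], Donoho [9] and, for one-sided errors, Armstrong and Kolesár [2].

## 2. An independent equivalent for the local time

After an affine change of variable we may take $I=[0,1]$. We fix $\sigma$, $\nu$ and the drift outside $I$. The drift on $I$ varies subject to

$$\sup_I|\Theta|\le R.\tag{3}$$

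Constants $C$, limits and the symbols $O_P,o_P$ are uniform in this drift. We write $d_{TV}$ for the total variation distance between the laws of two variables. Set

$$c=s(1),\qquad m=\int_Ie^{2\Theta}\sigma^{-2}dx,\qquad\rho=e^{2\Theta(1)},\qquad\tau_\ell=\inf\{t:L_t^0>\ell\},$$

and, for $x\in I$,

$$q_t(x)=e^{-2\Theta(x)}L_t^x,\qquad Q^\ell=q_{\tau_\ell},\qquad Z^y=\sqrt{Q^{y^2}},\qquad N_x=\int_0^xe^{-\Theta}dB,$$

where $B$ is a Brownian motion independent of $X$. We use two standard facts.

*The Ray–Knight theorems* [15, Chapter XI]. The process $s(X)$ is a time-changed Brownian motion, whose local time at $s(x)$ is $q_t(x)$. Read in the variable $s(x)\in[0,c]$ and given $X_0$, the process $Q^\ell$ is a squared Bessel process started from $\ell$. Its dimension is 2 for $x<X_0$ and 0 for $x>X_0$. For $\ell'>\ell$, the difference $Q^{\ell'}-Q^\ell$ is a squared Bessel process of dimension 0 started from $\ell'-\ell$, independent of the past up to $\tau_\ell$.

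*Independence of the inside and the outside.* Let $T$ be the entrance time into $I$, and let $X^I$ be the path with the time spent outside $I$ removed. Let $S^-(z)$ be the time spent below 0 after $T$ and before $L^0$ exceeds $z$. Let $S^+(z)$ be the time spent above 1 after $T$ and before $L^1$ exceeds $z$. Then $S^-$, $S^+$ and $(X_0,T,X^I)$ are independent, and $T$ and $X^I$ are independent given $X_0$.

Indeed, by Tanaka's formula, after $T$ the parts of $s(X)$ below, inside and above $[0,c]$ are Skorokhod reflections of three orthogonal martingales. By Knight's theorem [15, Theorem V.1.9], these martingales are time changes of independent Brownian motions.

The processes $S^\pm$ are the inverse local times of the diffusions reflected on the two outer half-lines. They are therefore subordinators with non-zero, absolutely continuous Lévy measures $\Pi^\pm$ [17]. Their laws, like that of $T$, do not depend on the drift on $I$.

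The family $(Q^\ell)$ is a function of $X^I$, and

$$\tau_\ell=T+S^-(\ell)+\int_Ie^{2\Theta}\sigma^{-2}Q^\ell\,dx+S^+\big(\rho Q^\ell(1)\big).\tag{4}$$

Replacing $Q^\ell$ by a constant leads to the definitions

$$\Gamma(\lambda)=S^-(\lambda)+m\lambda+S^+(\rho\lambda),\qquad\Lambda_t=\inf\{\lambda:\Gamma(\lambda)>t\}.$$

Thus $\Lambda_t$ is independent of $(X_0,T,X^I)$, and its law depends on the drift on $I$ only through $m$ and $\rho$. Let $\Psi$ be the Laplace exponent of $\Gamma$ when $b=0$ on $I$, and put $v_t=1/\Psi(1/t)$. Then $v_t\to\infty$.

**Theorem 1.** *For all $t,u,a>0$,*

$$\mathbf P\Big(\sup_{x\in I}\big|\sqrt{q_t(x)}-\sqrt{\Lambda_t}\big|>2u+\sqrt{T/m}\Big)\le12e^{-u^2/(16c)},$$

$$\mathbf P(\Lambda_t<av_t)\le2e^{2R}a,\qquad\mathbf P(\Lambda_t>av_t)\le\exp(1-e^{-2R}a).$$

*In particular, $\sup_I|q_t/\Lambda_t-1|=O_P(v_t^{-1/2})$.*

Our $v_t$ has the same order as that of [13], since both make $L_t^0/v_t$ tight in $(0,\infty)$. The proof combines the monotonicity of (4) with the following lemma.

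**Lemma 2.1.** *Conditionally on $X_0$, for all $y,u>0$:*

(i) $\mathbf P(\sup_I|Z^y-y|\ge u)\le6e^{-u^2/(16c)}$;

(ii) $d_{TV}(Z^y,y+N)\le C/y$.

**Proof.** (i) Let $\tilde Q=Q^{y^2}-Q^0$. For $\lambda>-1/(2c)$, the process
$$\exp\Big(-\frac{\lambda\tilde Q(x)}{1+2\lambda(c-s(x))}\Big),\qquad x\in I,$$
is a martingale which dominates $e^{-\lambda\tilde Q(x)}$. Choose $1+2\lambda c=y/z$. The maximal inequality shows that $\sqrt{\tilde Q}$ visits $z>0$ with probability at most $e^{-(z-y)^2/(2c)}$. Hence
$$\mathbf P\big(\sup|\tilde Q^{1/2}-y|\ge u/2\big)\le2e^{-u^2/(8c)}.$$
By comparison with the norm of a planar Brownian motion, $\mathbf P(\sup\sqrt{Q^0}\ge u/2)\le4e^{-u^2/(16c)}$. Add the two bounds.

(ii) Until it reaches $y/2$, the process $Z^y$, read in the variable $s(x)$, is a Brownian motion with drift $\pm1/(2Z^y)$. This drift is bounded by $1/y$. By Girsanov's theorem and Pinsker's inequality, $Z^y$ and $y+N$, both stopped at $y/2$, are at distance at most $\sqrt c/(2y)$. Finally, $y+N$ reaches $y/2$ with probability at most $e^{-y^2/(8c)}$. □

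**Proof of Theorem 1.** Put

$$y_+=\sqrt{\Lambda_t}+u,\qquad y_-=\sqrt{\Lambda_t}-u-\sqrt{T/m}.\tag{5}$$

Given $X_0$, these levels are independent of $X^I$. Outside an event of probability at most $12e^{-u^2/(16c)}$ we therefore have $\sup|Z^{y_+}-y_+|<u$ and, if $y_->0$, also $\sup|Z^{y_-}-y_-|<u$.

Then $\lambda=\min_IQ^{y_+^2}>\Lambda_t$, and (4) gives $\tau_{y_+^2}\ge\Gamma(\lambda)>t$. If $y_->0$, then $\lambda'=\max_IQ^{y_-^2}$ satisfies $\lambda'+T/m<\Lambda_t$, so
$$\tau_{y_-^2}\le T+\Gamma(\lambda')\le\Gamma(\lambda'+T/m)\le t.$$
Since $q_t$ increases with $t$, we get $y_--u\le\sqrt{q_t}\le y_++u$. The lower bound is trivial if $y_-\le0$. This proves the first inequality.

The other two follow by the usual argument for subordinators (compare [4, Chapter III]). The Laplace exponent $\Psi_\theta$ of $\Gamma$ lies between $e^{-2R}\Psi$ and $e^{2R}\Psi$, and Markov's inequality gives
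$$\mathbf P(\Gamma(\lambda)\le t)\le e^{1-\lambda\Psi_\theta(1/t)},\qquad\mathbf P(\Gamma(\lambda)>t)\le\frac{1-e^{-\lambda\Psi_\theta(1/t)}}{1-e^{-1}}\le2\lambda\Psi_\theta(1/t).$$
Take $\lambda=av_t$. □

## 3. Gaussian equivalent of the diffusion experiment

Let $\mathcal E_t$ be the experiment of observing $(X_r)_{r\le t}$, with parameter set

$$\mathcal C=\{\theta\in L^2(I):\ \sup_I|\Theta|\le R\}.$$

Its Gaussian equivalent depends on an alternative which involves only the coefficients outside $I$:

(A) at least one of $S^-(1)$, $S^+(1)$ has infinite second moment;

(B) both have finite second moment.

Since $\mathbb E\Gamma(1)=\int_{\mathbb R}e^{2\Theta}\sigma^{-2}dx$, every null-recurrent diffusion falls under (A). In case (B) put

$$M=\mathbb E\Gamma(1),\qquad\varsigma^2=\frac{\operatorname{Var}\Gamma(1)}{4M^2},\qquad\pi=\frac{\mathbb ES^-(1)\,\delta_0+e^{2\Theta}\sigma^{-2}\mathbf 1_I\,dx+\rho\,\mathbb ES^+(1)\,\delta_1}{M}.$$

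The measure $\pi$ is the invariant probability with its outer mass moved to the ends of $I$. The number $\varsigma$ is bounded away from 0 and $\infty$ on $\mathcal C$.

Let $\xi$ be standard normal and independent of everything else. Let $\mathcal G_t$ be the experiment of observing $(Y_x)_{x\in I}$, where

$$Y_x=\begin{cases}e^{\Theta(x)}\big(\sqrt{\Lambda_t}+N_x\big)&\text{in case (A)},\\[3pt] e^{\Theta(x)}\big(\sqrt{t/M}+\varsigma\xi+N_x-\pi(N)\big)&\text{in case (B)}.\end{cases}$$

In both cases $dY=\theta Y\,dx+dB$. The process $Y$ is Gaussian in case (B), and Gaussian given $Y_0$ in case (A).

**Theorem 2.** *For every recurrent diffusion, the Le Cam distance $\Delta(\mathcal E_t,\mathcal G_t)$ tends to 0. That is, there are Markov kernels, not depending on $\theta$, which transform either observation into the other with a total variation error tending to 0 uniformly on $\mathcal C$.*

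The proof uses three lemmas. The first places $\mathcal E_t$ between two experiments stopped at inverse local times. The second and third allow us to identify these experiments in cases (A) and (B). Throughout, $U$ is an independent variable with a Lipschitz density supported in $[0,1]$.

**Lemma 3.1.** *Let $\ell^\pm$ be functions of $(L_t^0,U)$, not depending on $\theta$, such that $0\le\ell^-\le L_t^0<\ell^+$, and $\ell^-<L_t^0$ whenever $L_t^0>0$. Then*

$$\Delta(\mathcal E_t,\mathcal G_t)\le\sup_{\theta\in\mathcal C}\Big[\mathbf P(L_t^0=0)+\max_\pm d_{TV}\big((X_0,e^\Theta\sqrt{Q^{\ell^\pm}}),(X_0,Y)\big)\Big].$$

**Proof.** If $L_t^0>0$, then $\tau_{\ell^-}\le t$. Thus $e^{\Theta}\sqrt{Q^{\ell^-}}=\sqrt{L_{\tau_{\ell^-}}}$ can be computed from the observation and $U$. This gives one kernel.

For the other, note that $\varrho=\tau_{\ell^+}\ge t$ is a finite randomized stopping time with $X_\varrho=0$. Under every parameter, $\int_I\theta^2L_\varrho\,dx<\infty$ a.s. By Girsanov's theorem, the density of the stopped path with respect to the parameter 0 is
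$$\exp\Big(\int_0^\varrho(\theta\mathbf 1_I)(X_r)\,dX_r-\frac12\int_I\theta^2(x)L_\varrho^x\,dx\Big).$$
For a step function $\theta$, Tanaka's formula expresses the stochastic integral as a function of $(X_0,L_\varrho|_I)$. By approximation in $L^2(I)$ the same holds a.s. for every $\theta$.

Hence $(X_0,L_\varrho|_I)$ is sufficient: the conditional law of the stopped path given this statistic does not depend on $\theta$. Given $Y$, draw $X_0\sim\nu$ independently, apply this conditional law to $(X_0,Y^2)$, and restrict the path to $[0,t]$. This is the second kernel. □

**Lemma 3.2.** *In case (A), for every $K>0$,*
$$\sup_{|\ell|\le K\sqrt{v_t}}d_{TV}(\Lambda_t+\ell,\Lambda_t)\to0.$$

**Proof.** We first show that, for every $K$,

$$\sup_{0\le\ell\le K\sqrt\lambda}d_{TV}\big(\Gamma(\lambda+\ell),\Gamma(\lambda)\big)\to0\qquad(\lambda\to\infty).\tag{6}$$

Fix $a>0$ and write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_2$ collects the jumps larger than $a$. These occur at rate $p_a=(\Pi^-+\rho\Pi^+)(a,\infty)$. The Hellinger bound for two Poisson laws gives
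$$d_{TV}\big(\Gamma_2(\lambda+\ell),\Gamma_2(\lambda)\big)\le\ell\sqrt{p_a/\lambda}\le K\sqrt{p_a}.$$
So $\Gamma(\lambda+\ell)$ is within $K\sqrt{p_a}$ of $\Gamma(\lambda)+D$, where $D$ is an independent copy of $\Gamma_1(\ell)$. Moreover $\mathbb ED\le C_aK\sqrt\lambda$.

One of the measures $\Pi^\pm$ has infinite second moment. Let $\Sigma$ be the sum of the jumps with size in $(a,a']$ of the corresponding subordinator, up to time $n=\lfloor e^{-2R}\lambda\rfloor$. It is an independent summand of $\Gamma(\lambda)$. It is itself a sum of $n$ i.i.d. variables whose law does not depend on $\theta$ and has an absolutely continuous component. Their variance $V_{a'}$ is finite and tends to infinity with $a'$.

For i.i.d. variables with finite variance and an absolutely continuous component, the central limit theorem holds in total variation [14]. Therefore
$$d_{TV}\big(\Gamma(\lambda)+D,\Gamma(\lambda)\big)\le o(1)+\mathbb ED/\sqrt{nV_{a'}}.$$
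The upper limit in (6) is thus at most $K\sqrt{p_a}+e^RC_aK/\sqrt{V_{a'}}$. Let $a'\to\infty$ and then $a\to\infty$ to obtain (6).

For the lemma it suffices to treat $\ell\ge0$. Take $\lambda=\varepsilon v_t$. By (6) we can couple $\Gamma$ with a copy $\Gamma'$ so that $\Gamma'(\lambda+\ell)=\Gamma(\lambda)$ with probability $1-o(1)$, and so that their increments after these times agree. If also $\Lambda_t>\lambda$, then $\Gamma'$ passes $t$ at time $\Lambda_t+\ell$. By Theorem 1, the upper limit in the lemma is at most $C\varepsilon$. □

**Lemma 3.3.** *In case (B), put $y_0=\sqrt{t/M}$ and $G=(\Gamma(y_0^2)-t)/(2My_0)$. For every $K$, uniformly over deterministic $y$ with $|y-y_0|\le K$,*

$$y-\sqrt{L_t^0}=G+\pi(Z^y)-y_0+o_P(1).$$

**Proof.** By Lemma 2.1(i), $Q^{y^2}-y_0^2=2y_0(Z^y-y_0)+O_P(1)=O_P(y_0)$, uniformly on $I$. Apply Chebyshev's inequality to the increments of $S^\pm$ in (4), conditionally on $X^I$. This gives
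$$\tau_{y^2}=\Gamma(y_0^2)+M\pi(Q^{y^2}-y_0^2)+O_P(\sqrt{y_0}).$$
Consequently

$$\frac{\tau_{y^2}-t}{2My_0}=G+\pi(Z^y)-y_0+o_P(1).\tag{7}$$

Let $y'=y_0+a$ with $a$ fixed. By the Ray–Knight theorem and Doob's inequality, $Q^{y'^2}-Q^{y^2}=y'^2-y^2+O_P(\sqrt{y_0})$ uniformly on $I$. Dividing by $Z^{y'}+Z^y=y'+y+O_P(1)$ gives $Z^{y'}-Z^y=y'-y+o_P(1)$. So (7), applied at $y'$, becomes
$$\frac{\tau_{(y_0+a)^2}-t}{2My_0}=a+G+\pi(Z^y)-y+o_P(1).$$

The variable $G+\pi(Z^y)-y$ is tight. Also, $\tau_\ell>t$ implies $L_t^0\le\ell$, and $\tau_\ell\le t$ implies $L_t^0\ge\ell$. Using the last display on a finite, arbitrarily wide and fine grid of values of $a$, we obtain
$$\sqrt{L_t^0}-y_0=-(G+\pi(Z^y)-y)+o_P(1).\qquad\square$$

**Proof of Theorem 2.** By Theorem 1, $\mathbf P(L_t^0=0)\to0$. We bound the other term in Lemma 3.1.

*Case (A).* Take $\ell^\pm=(L_t^0\pm\omega\sqrt{v_t}\,U)_+$ with $\omega$ large. Conditioning on the whole path $X$, we may replace $L_t^0$ by $\Lambda_t$ in this expression, at a cost in total variation of at most
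$$\mathbb E\Big[1\wedge\frac{C|L_t^0-\Lambda_t|}{\omega\sqrt{v_t}}\Big].$$
Since $L_t^0-\Lambda_t=O_P(\sqrt{v_t})$, the upper limit of this cost tends to 0 as $\omega\to\infty$.

The new level is independent of $(X_0,X^I)$. By Lemma 3.2 it can be replaced by $\Lambda_t$ at cost $o(1)$. Finally, Lemma 2.1(ii) replaces $\sqrt{Q^{\Lambda_t}}$ by $\sqrt{\Lambda_t}+N$ at cost $\mathbb E[1\wedge C\Lambda_t^{-1/2}]\to0$. Let $t\to\infty$ and then $\omega\to\infty$.

*Case (B).* Put $\eta=\sqrt{L_t^0}$ and take $\sqrt{\ell^\pm}=(\eta\pm\omega U)_+$, now with $\omega$ small. Let $f$ be the density of $\pm\omega U$, and set $Z^y=Z^0$ for $y<0$. For measurable $F$ with $|F|\le1$,
$$\mathbb EF\big(X_0,\sqrt{Q^{\ell^\pm}}\big)=\int\mathbb E\big[F(X_0,Z^y)f(y-\eta)\big]\,dy.$$
By Lemma 3.3, $\eta-y_0$ is tight. We may therefore restrict the integral to $|y-y_0|\le K$, with an error whose upper limit vanishes as $K\to\infty$. On this range we make three replacements, each with an error $o(1)$ uniform in $F$ and $y$.

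1. Replace $f(y-\eta)$ by $f(G+\pi(Z^y)-y_0)$. This uses Lemma 3.3 and the fact that $f$ is bounded and Lipschitz.
2. Replace $G$ by $-\varsigma\xi$. Indeed, $G$ is independent of $(X_0,Z^y)$, and the central limit theorem applies to the two fixed processes $S^\pm$.
3. Replace $Z^y$ by $y+N$, using Lemma 2.1(ii).

Since $\varsigma\xi-\pi(N)$ is tight, we may restore the full range of integration. We arrive at
$$\int\mathbb E\big[F(X_0,y+N)\,f\big(y-y_0-\varsigma\xi+\pi(N)\big)\big]dy=\mathbb EF\big(X_0,\ y_0+\varsigma\xi-\pi(N)\pm\omega U+N\big).$$
Conditionally on $(N,U)$, deleting $\pm\omega U$ shifts a Gaussian variable of variance $\varsigma^2$. It costs at most $\omega/\varsigma$. Let $t\to\infty$, $K\to\infty$ and $\omega\to0$, in this order. □

Write $Y=a_te^\Theta+\Xi^\theta$, with $a_t=\sqrt{\Lambda_t}$ in case (A) and $a_t=\sqrt{t/M}$ in case (B). The noise $\Xi^\theta$ is centred Gaussian, is independent of $a_t$, and does not depend on $t$.

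**Corollary 3.1.** *Fix $\theta_0\in\mathcal C$ and any $\varepsilon_t\to0$. On $\{\theta\in\mathcal C:\|\theta-\theta_0\|_2\le\varepsilon_t\}$, the experiment $\mathcal E_t$ is asymptotically equivalent to observing $Y=a_te^\Theta+\Xi^{\theta_0}$. This process satisfies*
$$dY-\theta_0Y\,dx=a_t(\theta-\theta_0)e^\Theta\,dx+dB.$$

**Proof.** Let $P_\theta^y$ be the law of $e^\Theta(y+N)$. By Girsanov's theorem and Pinsker's inequality, its distance to $P_{\theta_0}^y$ is at most $C(1+|y|)\|\theta-\theta_0\|_2$. In case (A), $\Xi^\theta$ has law $P_\theta^0$, and we are done.

In case (B) its law is $\int\varphi_\varsigma(\pi(e^{-\Theta}g))\,P_\theta^y(dg)\,dy$, where $\varphi_\varsigma$ is the density of $\varsigma\xi$. The weight is bounded and converges pointwise as $\theta\to\theta_0$. Scheffé's lemma concludes the proof. □

## 4. Limit law for martingales with deterministic or random bandwidth

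Fix $x_0\in(0,1)$ and $\alpha>0$. From now on $\sigma$ is continuous at $x_0$, and $|b|\le b_*$ on $I$ for a fixed $b_*>0$. Then (3) holds, and $\theta$ is uniformly bounded near $x_0$. The drift on $I$ may depend on $t$, so that our conclusions are uniform in it. Put
$$n_t=L_t^{x_0}/\sigma^4(x_0).$$
By Theorem 1, every sequence $t\to\infty$ has a subsequence along which $n_t/v_t$ converges in law to some $\chi\in(0,\infty)$. *Convergence in law ($\Rightarrow$) is understood along any such subsequence.*

A bandwidth $H_t>0$ is called *admissible* if $H_t^{2\alpha+1}v_t$ or $H_t^{2\alpha+1}n_t$ converges in probability to a positive constant. For a fixed drift, the random bandwidths of [13] are admissible by the Chacon–Ornstein theorem.

A *kernel* is a continuous, compactly supported function of bounded variation. For such a function $f$, with primitive $F$, the Itô–Tanaka formula reads

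$$\int_0^tf(X_r)\,dX_r=F(X_t)-F(X_0)-\frac12\int L_t^x\,df(x).\tag{8}$$

We use (8) to define the left side when $f$ is random. Write $u_r=(X_r-x_0)/H_t$ and
$$M_t(\phi)=\int_0^t\phi(u_r)\,\big(dX_r-b(X_r)\,dr\big).$$

**Theorem 3.** *Let $H_t$ be admissible. For every $A>0$, uniformly over Borel $f$ with $|f|\le\mathbf 1_{[-A,A]}$,*

$$\frac{\sigma^2(x_0)}{H_tL_t^{x_0}}\int_0^tf(u_r)\,dr=\int f(u)\,du+o_P(1).\tag{9}$$

*For every kernel $\phi$, with $\xi$ standard normal and independent of $\chi$,*

$$\Big(\frac{n_t}{v_t},\ \frac{M_t(\phi)}{\sqrt{H_tL_t^{x_0}}}\Big)\Rightarrow(\chi,\|\phi\|_2\,\xi).$$

To treat all bandwidths together, we first describe the local time near $x_0$. Put $h_t=v_t^{-1/(2\alpha+1)}$ and
$$B_t(u)=e^{\Theta(x_0)}\,\frac{q_t(x_0+h_tu)-q_t(x_0)}{2\sqrt{h_t\Lambda_t}}.$$

**Lemma 4.1.** *For the topology of locally uniform convergence, $(n_t/v_t,B_t)\Rightarrow(\chi,B_\infty)$, where $B_\infty$ is a two-sided Brownian motion independent of $\chi$.*

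**Proof.** Let $\beta$ be a Brownian motion from 0 with local times $\lambda_r^y$, and let $\tau$ be the time at which $\lambda^0$ exceeds $\ell$. For $0\le a\le y\le a'$ put $J_r(y)=\int_0^r\mathbf 1_{(a,y]}(\beta)\,d\beta$. By Tanaka's formula, $J_r(y)$ differs from $\frac12(\lambda_r^y-\lambda_r^a)$ by at most $a'-a$, and the two agree at $r=\tau$. In particular $J_\tau$ is a martingale in $y$.

Apply Doob's inequality first to the submartingale $r\mapsto\sup_y|J_{r\wedge\tau}(y)|$, and then in $y$:

$$\mathbb E\sup_{r\le\tau}\sup_{a\le y\le a'}J_r(y)^2\le16\,\mathbb EJ_\tau(a')^2=16\,\ell\,(a'-a).\tag{10}$$

Take $y_\pm$ from (5) with $u=v_t^{1/4}$. With probability tending to 1, we have $y_->0$ and $\tau_{y_-^2}\le t\le\tau_{y_+^2}$. Moreover $y_+^2-y_-^2=O_P(v_t^{3/4})$.

Consider the oscillation of $q_r-Q^{y_-^2}$ on $[x_0-Ah_t,x_0+Ah_t]$, maximized over $\tau_{y_-^2}\le r\le\tau_{y_+^2}$. For given levels $y_\pm$ it is a function of $X^I$. We may therefore condition on $(X_0,T,\Lambda_t)$ and apply (10) after $\tau_{y_-^2}$. The oscillation is
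$$O_P\big(h_t+h_t^{1/2}v_t^{3/8}\big)=o_P\big(\sqrt{h_tv_t}\big).$$

So in $B_t$ we may replace $q_t$ by $Q^{y_-^2}$, and then, by Lemma 2.1(ii), by $(y_-+N)^2$. Since $y_-/\sqrt{\Lambda_t}\to1$ in probability, the resulting process is
$$e^{\Theta(x_0)}h_t^{-1/2}(N_{x_0+h_tu}-N_{x_0})+o_P(1).$$
The main term is independent of $\Lambda_t$, and it converges to $B_\infty$ by Brownian scaling. By Theorem 1, $n_t/v_t$ is a deterministic multiple of $\Lambda_t/v_t$ up to $o_P(1)$. □

**Proof of Theorem 3.** Theorem 1 gives $\sup_{|u|\le A}|L_t^{x_0+H_tu}/L_t^{x_0}-1|=o_P(1)$. Then (9) follows from the occupation formula.

Now let $f=\phi((\cdot-x_0)/H_t)$. By (8), and because $\int d(fe^{2\Theta})=0$,
$$M_t(\phi)=O(H_t)-\frac12\int\big(q_t(x)-q_t(x_0)\big)\,d(fe^{2\Theta})(x).$$
The measure $d(fe^{2\Theta})-e^{2\Theta(x_0)}df$ has total variation $O_P(H_t)$. With $a=H_t/h_t$ we obtain
$$\frac{M_t(\phi)}{\sqrt{H_tL_t^{x_0}}}=-a^{-1/2}\int B_t(au)\,d\phi(u)+o_P(1).$$
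By admissibility, $a$ is a positive continuous function of $n_t/v_t$ up to $o_P(1)$. For each fixed $a$, the variable $-a^{-1/2}\int B_\infty(au)\,d\phi(u)$ has law $\mathcal N(0,\|\phi\|_2^2)$. Lemma 4.1 and the continuous mapping theorem finish the proof. □

## 5. Application to the exact risk of non-parametric estimation

Let $k$ be the largest integer smaller than $\alpha$. Fix $\gamma>0$ and $\delta>0$ with $[x_0-\delta,x_0+\delta]\subset I$. Let $\mathcal B$ be the set of drifts with $|b|\le b_*$ on $I$ and

$$b(x_0+u)=p(u)+g(u),\qquad|g(u)|\le\gamma|u|^\alpha\quad(|u|\le\delta),$$

for some polynomial $p$ of degree at most $k$. For $\alpha\le1$ this is the Hölder condition of [13].

Let $\phi$ be a kernel with $\int\phi=1$ and $\int u^j\phi=0$ for $1\le j\le k$. Put
$$\phi_t(u)=\phi(u)+(1-u^2)_+\sum_{j=1}^kc_ju^j,$$
where the $c_j$ solve the linear system $\int_0^tu_r^j\phi_t(u_r)\,dr=0$, $1\le j\le k$. Define

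$$\hat b_t=\frac{\int_0^t\phi_t(u_r)\,dX_r}{\int_0^t\phi_t(u_r)\,dr},$$

and set $\hat b_t=0$ when this is not well defined. For $\alpha\le1$ there is no correction, and $\hat b_t$ is the Nadaraya–Watson estimator.

**Theorem 4.** *For $b\in\mathcal B$ and every admissible bandwidth,*

$$\Big(\frac{n_t}{v_t},\ \sqrt{n_tH_t}\,\Big[\hat b_t-b(x_0)-\int\phi(u)g(H_tu)\,du\Big]\Big)\Rightarrow(\chi,\|\phi\|_2\,\xi),$$

*with $\xi$ independent of $\chi$. In particular, the second coordinate tends in law to $\mathcal N(0,\|\phi\|_2^2)$ as $t\to\infty$, without passing to subsequences.*

**Proof.** Normalize the linear system as in (9). Its matrix tends to the positive definite matrix $\big(\int u^{i+j}(1-u^2)_+du\big)_{1\le i,j\le k}$, and its right side tends to 0. Hence $c_j=o_P(1)$. The denominator of $\hat b_t$ is then $H_tL_t^{x_0}\sigma^{-2}(x_0)(1+o_P(1))$. By the choice of the $c_j$,

$$\hat b_t-b(x_0)=\frac{M_t(\phi_t)+\int_0^t\phi_t(u_r)g(H_tu_r)\,dr}{\int_0^t\phi_t(u_r)\,dr}.$$

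By (9), the second term of the numerator contributes $\int\phi(u)g(H_tu)\,du+o_P(H_t^\alpha)$, and $H_t^\alpha\sqrt{n_tH_t}$ is tight. Theorem 3, applied to the kernels $u^j(1-u^2)_+$, gives $M_t(\phi_t)=M_t(\phi)+o_P\big(\sqrt{H_tL_t^{x_0}}\big)$. Applied to $\phi$, it gives the result. □

We next construct the optimal kernel, following [9, 16]. The functional
$$\mathcal J(p)=\int(|p(u)|-|u|^\alpha)_+^2\,du$$
is finite, differentiable and coercive on the polynomials of degree at most $k$. Let $p_*$ minimize it subject to $p(0)=1$, and put
$$\psi=\operatorname{sgn}(p_*)\,(|p_*|-|u|^\alpha)_+,\qquad\kappa=\|\psi\|_2.$$
Then $\psi$ is a kernel, $\psi(0)=1$ and $|\psi-p_*|\le|u|^\alpha$. The first-order conditions are $\int u^j\psi=0$ for $1\le j\le k$. For $\alpha\le1$ we have $\psi=(1-|u|^\alpha)_+$, which gives the value of $\kappa$ stated in the Introduction.

By scaling, $\mathcal J(p_*+r-1)\ge r^{2+1/\alpha}\kappa^2$ for $r>0$, with equality at $r=1$. Differentiating at $r=1$ gives the first identity below, and the second follows from it:

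$$\int\psi=\Big(1+\frac1{2\alpha}\Big)\kappa^2,\qquad\int|\psi|\,|u|^\alpha=\int\psi\,(p_*-\psi)=\frac{\kappa^2}{2\alpha}.\tag{11}$$

Fix $a>0$, and let $H_t$ be either $(a/v_t)^{1/(2\alpha+1)}$ or $(a/n_t)^{1/(2\alpha+1)}$. The second choice uses no knowledge of the coefficients outside $I$. Put
$$z_t=\kappa\gamma H_t^{\alpha+1/2}\sqrt{n_t}.$$
For an estimator $\tilde b$ and a bounded continuous weight $w\ge0$, define

$$\mathcal R_t(\tilde b,b)=\max_\pm\ \mathbb E_b\Big[w\Big(\frac{n_t}{v_t}\Big)\Big(\mathbf 1\big\{\pm(\tilde b-b(x_0))>\gamma H_t^\alpha\big\}-\bar\Phi(z_t)\Big)\Big].$$

For $w=1$ this compares the two error probabilities with $\mathbb E_b\bar\Phi(z_t)$. General weights make the comparison conditional on the observed amount of information $n_t$.

**Theorem 5.** *Let $\phi=\psi/\int\psi$. For every recurrent diffusion, every $\alpha>0$ and every $w$:*

(i) *for both bandwidths,*
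$$\limsup_{t\to\infty}\ \sup_{b\in\mathcal B}\mathcal R_t(\hat b_t,b)\le0;$$

(ii) *for the deterministic bandwidth and every non-empty $\mathcal B'\subset\mathcal B$ which is relatively open for the uniform norm on $I$,*
$$\liminf_{t\to\infty}\ \inf_{\tilde b}\ \sup_{b\in\mathcal B'}\mathcal R_t(\tilde b,b)\ge0;$$

(iii) *for the random bandwidth, $z_t$ equals the constant $z=\kappa\gamma\sqrt a$, and*
$$\limsup_{t\to\infty}\ \sup_{b\in\mathcal B}\mathbf P_b\big(|\hat b_t-b(x_0)|>\gamma H_t^\alpha\big)\le\bar\Phi(z)+\bar\Phi\big((1+1/\alpha)z\big).$$

**Proof.** (i) and (iii). Measure errors in units of $\|\phi\|_2/\sqrt{n_tH_t}$. By (11), the threshold $\gamma H_t^\alpha$ equals $(1+\frac1{2\alpha})z_t$, and the bias in Theorem 4 is at most $z_t/(2\alpha)$ in absolute value. An error of a given sign therefore requires the noise to exceed $z_t$ in that direction. Apply Theorem 4 along subsequences of an arbitrary sequence of drifts. This gives (i).

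For (iii) we also need the bias to be asymptotically independent of the noise. With the random bandwidth, the bias in these units is a deterministic function of $n_t/v_t$. Its integral factor is $\int\phi(u)g(H_tu)\,du=H_t^{-1}\int\phi(x/H_t)g(x)\,dx$. Since $\phi$ is uniformly continuous and $|g(x)|\le\gamma|x|^\alpha$, these functions are bounded and locally equicontinuous on $(0,\infty)$. Along a further subsequence, the bias thus converges to a function of $\chi$. Finally, $\mathbf P(|\xi+e|>(1+\frac1{2\alpha})z)$ increases with $|e|$. Its value at $|e|=z/(2\alpha)$ is the bound in (iii).

(ii) Take an element of $\mathcal B'$, multiply it on $I$ by a constant slightly below 1, and replace it by its polynomial part on a small interval $|x-x_0|\le\eta$. This yields $b_\circ\in\mathcal B'$ with $\sup_I|b_\circ|<b_*$. Its remainder vanishes for $|u|\le\eta$ and is bounded by $\gamma'|u|^\alpha$ for some $\gamma'<\gamma$.

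Fix $\varepsilon>0$ and set
$$h=(1+\varepsilon)H_t,\qquad f(x)=\gamma h^\alpha\psi\Big(\frac{x-x_0}h\Big),\qquad b_\pm=b_\circ\pm f.$$
Add $\pm\gamma h^\alpha p_*(u/h)$ to the polynomial part of $b_\circ$. The remainder then changes by $\pm\gamma h^\alpha(\psi-p_*)(u/h)$. This change is at most $\gamma|u|^\alpha$ in absolute value everywhere, and it is $O(h^{\alpha-k})$ for $\eta\le|u|\le\delta$. Hence $b_\pm\in\mathcal B'$ for large $t$.

Under $b_\circ$, the likelihood ratios $\mathcal L_\pm$ of $b_\pm$ satisfy
$$\log\mathcal L_\pm=\pm\int_0^t\frac f\sigma(X_r)\,dW_r-\frac12\int f^2\sigma^{-4}L_t^x\,dx.$$
The stochastic integral differs from $\sigma^{-2}(x_0)\int_0^t(f\sigma)(X_r)\,dW_r$ by a martingale whose bracket is $o_P(1)$. Put $z'=(1+\varepsilon)^{\alpha+1/2}\kappa\gamma\sqrt{a\chi}$. Theorem 3, with bandwidth $h$, gives
$$\big(n_t/v_t,\ \log\mathcal L_\pm\big)\Rightarrow\big(\chi,\ \pm z'\xi-z'^2/2\big).$$

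For any estimator, at least one of the events $\{\tilde b-b_-(x_0)>\gamma H_t^\alpha\}$ and $\{b_+(x_0)-\tilde b>\gamma H_t^\alpha\}$ occurs. The sum of their $w$-weighted probabilities, under $b_-$ and $b_+$ respectively, is therefore at least $\mathbb E_{b_\circ}[w(n_t/v_t)\min(\mathcal L_+,\mathcal L_-)]$. By Fatou's lemma its lower limit is at least

$$\mathbb E\big[w(\chi)e^{-z'|\xi|-z'^2/2}\big]=2\,\mathbb E\big[w(\chi)\bar\Phi(z')\big].\tag{12}$$

It remains to compute the centring under $b_\pm$. If $m$ and $\rho$ are multiplied by factors in $[1/r,r]$, then, by monotonicity of $S^\pm$, $\Lambda_t$ is multiplied by a factor in the same interval. Passing from $b_\circ$ to $b_\pm$ gives $r\to1$. By Theorem 1, $n_t/v_t\Rightarrow\chi$ under $b_\pm$ as well. Hence
$$\mathbb E_{b_\pm}\big[w(n_t/v_t)\bar\Phi(z_t)\big]\to\mathbb E\big[w(\chi)\bar\Phi(\kappa\gamma\sqrt{a\chi})\big].$$
Compare this with (12) and let $\varepsilon\to0$. Every sequence $t\to\infty$ has a subsequence to which this argument applies, so (ii) follows. □

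**Remark 5.1.** For the random bandwidth too, no estimator satisfies (i) for all weights with a constant smaller than $\bar\Phi(z)$. To see this, take $w$ concentrated near a point of the support of $\chi$. Then apply (12) with a deterministic bandwidth slightly larger than the values of the random one on $\{w>0\}$.

**Remark 5.2.** Parts (i) and (ii) show that the rate of [13] is optimal in every recurrent model, and they give the exact risk for errors of either sign. For the two-sided event in (2) we do not obtain a closed formula. With the random bandwidth, the best conditional bound lies between $\bar\Phi(z)$ and $\bar\Phi(z)+\bar\Phi((1+1/\alpha)z)$. The ratio of these two quantities tends to 1 as $z\to\infty$, which is the regime of (2).
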